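\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf U}
\newcommand{\bn}{\mathbf N}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\boc}{\mathbf c}
\newcommand{\bod}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ngt}{neg}

\begin{document}
\setcounter{section}{-1}

\title[Piecewise Formulae for Canonical Bases]
{Piecewise Formulae for Canonical Bases of Quantized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

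\begin{abstract}
Consider the matrix expressing the canonical basis of $\bu^+$ in a
Poincar\'e--Birkhoff--Witt basis, for any finite--dimensional simple Lie
algebra and any reduced expression. We prove that the entries whose indices
differ by a given vector are described by finitely many formulae, one for each
facet of an explicit hyperplane arrangement. Outside a bounded neighbourhood of
the intersections of codimension two we find these formulae in closed form, and
we do the same for structure constants of the dual canonical basis.
\end{abstract}

\maketitle

\section{\bf Introduction}

In [L1], Lusztig defined the canonical basis of the positive part $\bu^+$ of a
quantized enveloping algebra, and Kashiwara [K] reached the same basis through
crystals. A reduced expression of the longest element of the Weyl group gives a
Poincar\'e--Birkhoff--Witt basis $\{E_\boc:\boc\in\bn^r\}$, and the canonical
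basis elements are
\[ b_\bod=\sum_\boc\zeta(\bod,\boc)E_\boc . \]
For expressions adapted to a quiver, the $\zeta(\bod,\boc)$ record the local
intersection cohomology of orbit closures [L1]. In [CX], Chari and Xi obtained
$b_\bod$ from a basis of monomials by a short elimination. This computes any one
coefficient, but does not show how the answer depends on $\boc$ and $\bod$.

In small rank the dependence is known. In types $A_2$ [L1], $A_3$ [X1] and $B_2$
[X2], the set $\bn^r$ splits into finitely many polyhedral regions with one
formula on each; see [L2], [CM] for the search for such regions in higher rank.
On the dual side, Berenstein and Zelevinsky [BZ] described the basis in small
rank by monomials in $q$--commuting elements. Leclerc [Le] then found imaginary
elements, whose squares are not in the basis. It is now known that cluster
monomials belong to the dual canonical basis [KKKO], [Q], but they do not
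include the imaginary elements. The theta functions of [GHKK], [DM] have a
formula for every parameter, but they form a different basis.

In this paper we show that a piecewise description exists in every type and for
every reduced expression, once the difference $v=\bod-\boc$ is fixed. There is
an explicit finite hyperplane arrangement on each facet of which
$\zeta(\boc+v,\boc)$ is a single Laurent polynomial in $q^{c_1},\dots,q^{c_r}$
(Theorem~1). We compute this polynomial on the facets which we call abelian
(Theorem~2). They contain all but a fraction $O(n^{-2})$ of the points of
$[0,n)^r$. The main point is that they include facets lying along the
hyperplanes, where imaginary elements occur. There the formula acquires an
exponential factor, which also gives structure constants of the dual canonical
basis. In type $G_2$ it produces the extra term found by Leclerc, for a
five--parameter family of elements.

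The formulae come from splitting one explicit product of quantum dilogarithms
into three factors. Conjugation by quantum dilogarithms is taken from [FG],
[Ke], and their order follows the mutation sequence of [GLS]. Factorization by
slope is due to Reineke [R] and Kontsevich--Soibelman [KS]. We treat the middle
factor by taking a logarithm, as in Spitzer's identity [S]. Our results have two
limits. The arrangement grows with $v$, so they are not a finite list of
formulae for the whole basis. Also, on a facet which is not abelian we have only
a finite recursion, to be solved once for that facet.

\section{Preliminaries}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of a finite--dimensional complex
simple Lie algebra, with simple roots $\alpha_i$ and invariant form
$(\alpha_i,\alpha_j)=d_ia_{ij}$, where $d_i=1$ for short roots. Put
$\ka=\max_i d_i\in\{1,2,3\}$. Fix any reduced expression
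$w_0=s_{i_1}\cdots s_{i_r}$ and put
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. We order $\bz^r$
lexicographically, so that its standard basis satisfies $e_1>\dots>e_r>0$.

Let $T_i$ be the automorphism $T'_{i,-1}$ of [L3]. Thus
$T_i(E_j)=E_jE_i-q^{-d_i}E_iE_j$ when $a_{ij}=-1$. As in [CX], set
$E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ and
$E_\boc=E_{\beta_1}^{(c_1)}\cdots E_{\beta_r}^{(c_r)}$. Then
$\zeta(\boc,\boc)=1$, while for $\bod\ne\boc$ the coefficient $\zeta(\bod,\boc)$
lies in $q^{-1}\bz[q^{-1}]$ and vanishes unless $\bod<\boc$. We put
$\zeta(\bod,\boc)=0$ for $\bod\notin\bn^r$.

Define a skew--symmetric form $\la$ on $\bz^r$ by
\[ \la(e_j,e_k)=-\tfrac12(\beta_j,\beta_k)\qquad(j<k). \]
By a \emph{pair} we mean $\pi=(j,k)$ with $j<k$ and $i_j=i_k$. Writing $i$ for
the common value, put $q_\pi=q^{d_i}$ and
\[ \eta_\pi=\eta_{jk}=-e_j-e_k-\sum_{j<l<k}a_{i_l,i}\,e_l . \]
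The pair is \emph{adjacent} if $i_l\ne i$ for $j<l<k$. The vectors of the
adjacent pairs are negative, and they are linearly independent because their
first nonzero entries are in distinct places. Let $\Ga$ be the monoid they
generate. It contains every $\eta_\pi$, since $\eta_{jk}+\eta_{kl}=\eta_{jl}$.
For $u\in\Ga$ let $|u|$ be the sum of the coefficients of $u$ in the generators.
The notation $u\preceq v$ means that $u$ and $v-u$ are in $\Ga$.

\begin{lem}\label{form}
For $\boc\in\bz^r$ and a pair $(j,k)$ we have
\begin{equation}\label{pairing}
\la(\boc,\eta_{jk})=d_{i_k}(c_k-c_j).
\end{equation}
Further, $|\la(u,u')|\le\ka|u||u'|$ for $u,u'\in\Ga$.
\end{lem}

\begin{proof}
Put $i=i_k$, write $\eta_{jk}=\sum n_le_l$ and let
$\gamma_m=\sum_{l\le m}n_l\beta_l$. Induction on $m$ gives
$\gamma_m=s_{i_1}\cdots s_{i_m}\alpha_i$ for $j\le m<k$ and $\gamma_m=0$
otherwise. Hence $2\la(e_m,\eta_{jk})=(\beta_m,\gamma_{m-1}+\gamma_m)$. This is
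$-2d_i$ for $m=j$ and $2d_i$ for $m=k$. For other $m$ it is zero, as $\gamma_m$
is then the reflection of $\gamma_{m-1}$ in $\beta_m$. This proves
\eqref{pairing}. If $(j,k)$ is adjacent, the entries $n_l$ with $i_l=h$ lie in
$\{0,-a_{hi}\}$ for $h\ne i$ and in $\{0,-1\}$ for $h=i$. So \eqref{pairing}
gives the inequality for generators, and it follows in general by bilinearity.
\end{proof}

Let $\mathbf K=\bq(q^{1/2})$ and $A=\mathbf K\otimes\bu^+$. Let $E^*_\boc$ and
$b^*_\boc$ be the bases of $A$ dual to $E_\boc$ and $b_\boc$ for Lusztig's form,
both rescaled by a factor depending only on the weight. Then
\begin{equation}\label{dual}
E^*_\boc=\sum_\bod\zeta(\bod,\boc)\,b^*_\bod .
\end{equation}
Let $e_i[j,k]$ be the sum of the $e_l$ with $j\le l\le k$ and $i_l=i$. Put
\[ f_k=e_{i_k}[1,k],\qquad \one=(1,\dots,1),\qquad
\nu(\boc)=\sum_{j<k}c_jc_k\la(e_j,e_k). \]
We write $\doteq$ for equality up to a power of $q^{1/2}$. Parts (i)--(iv) of
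the next result are in [Ki, Sections 4 and 6], with $q$ and $q^{-1}$
interchanged; see also [Q]. Part (v) is the quantum $T$--system for unipotent
quantum minors [GLS, Section 5.4]; for non--symmetric types see [KO, Section 3].

\begin{prop}\label{known}
The rescaling can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] There is a ring anti--automorphism $\sigma$ of $A$ which inverts
$q^{1/2}$ and fixes every $b^*_\boc$.
\item[(ii)] With $x_k=b^*_{e_k}$, we have
$E^*_\boc=q^{-\nu(\boc)}x_1^{c_1}\cdots x_r^{c_r}$.
\item[(iii)] The elements $X_k=b^*_{f_k}$ satisfy
$X_kX_l=q^{2\la(f_k,f_l)}X_lX_k$ and
$\prod_kX_k^{m_k}\doteq b^*_{\sum m_kf_k}$ for $m_k\in\bn$.
\item[(iv)] $b^*_\one\,b^*_\boc\doteq b^*_{\boc+\one}$ for all $\boc\in\bn^r$.
\item[(v)] To each vector $e=e_i[j,k]$ is attached an element $M(e)$ of the dual
canonical basis, with $M(0)=1$, $M(e_k)=x_k$ and $M(f_k)=X_k$. For a pair
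$(j,k)$ with $i_k=i$ there are $s,s'\in\frac12\bz$ such that
\begin{multline*}
M(e_i[j,k-1])\,M(e_i[j+1,k])\\
=q^sM(e_i[j,k])\,M(e_i[j+1,k-1])+q^{s'}\prod_{h\ne i}M(e_h[j,k])^{-a_{hi}}.
\end{multline*}
\end{enumerate}
\hfill\qedsymbol
\end{prop}

Let $\mathbf F$ be the Malcev--Neumann division ring of series
$P=\sum_{a\in\bz^r}\co{P}_az^a$ over $\mathbf K$, with
\[ z^az^b=q^{\la(a,b)}z^{a+b}. \]
Here every nonempty subset of the support of $P$ must have a largest element,
which is the case if the support lies in $a+\Ga$ for some $a$. Inverting
$q^{1/2}$ in the coefficients is an anti--automorphism $P\mapsto\overline P$. By
(iii), $X_k\mapsto z^{f_k}$ embeds the subalgebra generated by the $X_k$ in
$\mathbf F$. By (v) and induction on $k$ and then on $j$, the $X_k$ generate the
division ring of fractions of the Ore domain $A$. We may therefore regard $A$ as
a subalgebra of $\mathbf F$, and $\sigma$ becomes the bar map.

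A series $P$ is \emph{pointed at $a$} if it is supported on $a+\Ga$, has
coefficients in $\bq(q)$, and $\co P_a=1$. For series supported on $a+\Ga$ we
write $P\equiv_vP'$ if $\co P_{a+u}=\co{P'}_{a+u}$ for all $u\preceq v$. Such
congruences may be multiplied. We shall use the following observation.
\begin{enumerate}
\item[($*$)] Let $P=\sum_\bod\xi_\bod P_\bod$ be a finite sum with $P_\bod$
pointed at $\bod$. If $\bod$ is the largest index outside $a+\Ga$ with
$\xi_\bod\ne0$, then $\co P_\bod=\xi_\bod$.
\end{enumerate}

The degree of $f\in\bq(q)$ is the degree of its numerator minus that of its
denominator, and $\deg 0=-\infty$. Expanding at $q=\infty$, we can write
uniquely
\[ f=\sym(f)+\ngt(f),\qquad \sym(f)\in\bq[q+q^{-1}],\quad \deg\ngt(f)<0. \]

\begin{defn}\label{defB}
Let $G$ be pointed at $0$ and let $a\in\bz^r$. We denote by
$B^G_a=\sum_uK_uz^{a+u}$ the series pointed at $a$ such that, for all
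$u\in\Ga\setminus\{0\}$,
\[ K_u\in\bq[q+q^{-1}],\qquad \deg\co{B^G_aG^{-1}}_{a+u}<0 . \]
\end{defn}

These conditions are equivalent to the recursion
\begin{equation}\label{rec}
K_0=1,\qquad
K_u=-\sym\Big(\sum_{0\ne w\preceq u}q^{\la(a+u,w)}K_{u-w}\co{G^{-1}}_w\Big).
\end{equation}
So $B^G_a$ exists and is unique, and a series pointed at $a$ which satisfies the
conditions for $u\preceq v$ is $\equiv_vB^G_a$.

The quantum dilogarithm of a pair $\pi$ is
\[ \Phi_\pi=\exp\sum_{n\ge1}\frac{(-1)^{n-1}z^{n\eta_\pi}}{n(q_\pi^n-q_\pi^{-n})}
=\prod_{n\ge0}\big(1+q_\pi^{-2n-1}z^{\eta_\pi}\big). \]
With $(p)_n=(1-p^{-2})\cdots(1-p^{-2n})$, Euler's identities give
\[ \Phi_\pi=\sum_{n\ge0}\frac{q_\pi^{-n^2}}{(q_\pi)_n}z^{n\eta_\pi},\qquad
\Phi_\pi^{-1}=\sum_{n\ge0}\frac{(-q_\pi^{-1})^n}{(q_\pi)_n}z^{n\eta_\pi}. \]
From the product form and \eqref{pairing} we get
\begin{equation}\label{conj}
\Phi_{jk}^{-1}z^a\Phi_{jk}=
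\begin{cases} z^a&\text{if $a_k=a_j$},\\
z^a+z^{a+\eta_{jk}}&\text{if $a_k=a_j+1$}.\end{cases}
\end{equation}
List the pairs $(j,k)$ as $\pi_1<\dots<\pi_p$, by increasing $k$ and then by
increasing $j$. All our formulae are built from the series
\[ H=\Phi_{\pi_p}\cdots\Phi_{\pi_2}\Phi_{\pi_1}=\sum_{w\in\Ga}h_wz^w \]
and, for $\boc\in\bn^r$, the series
\begin{equation}\label{L}
L_\boc=\sum_{(n_\pi)\in\bn^p}
q^{\sum_{\pi<\pi'}n_\pi n_{\pi'}\la(\eta_\pi,\eta_{\pi'})}
\prod_{\pi=(j,k)}\frac{(-q_\pi^{-c_j-c_k-1})^{n_\pi}}{(q_\pi)_{n_\pi}}\;
z^{\boc+\sum n_\pi\eta_\pi}.
\end{equation}

Given $\boc\in\bn^r$ and $v\in\Ga$, we divide $\Ga$ into three parts,
\[ \Ga_\pm=\{u:\pm\la(\boc,u)>\ka|v||u|\},\qquad
\Ga_0=\{u:|\la(\boc,u)|\le\ka|v||u|\}. \]
Each of $\Ga_\pm$, $\Ga_0$ and $\Ga_0\cup\Ga_\pm$ is closed under addition. The
nonzero $u\in\Ga_0$ with $u\preceq v$ are called \emph{critical}.

\begin{lem}\label{factor}
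There is a unique factorization $H=H_-H_0H_+$ in which each $H_\epsilon$ is
pointed at $0$ and supported on $\Ga_\epsilon\cup\{0\}$. It has the following
properties.
\begin{enumerate}
\item[(i)] We have
\[ H_\mp^{-1}=\sum(-1)^sh_{w_1}\cdots h_{w_s}\,z^{w_1}\cdots z^{w_s}, \]
summed over sequences of $s\ge0$ nonzero elements of $\Ga$. For $H_-^{-1}$ all
the sums $w_1+\dots+w_m$ must lie in $\Ga_-$, and for $H_+^{-1}$ all the sums
$w_m+\dots+w_s$ must lie in $\Ga_+$ \textup{(}$1\le m\le s$\textup{)}.
\item[(ii)] $\deg\co{H_\pm^{-1}}_w\le\frac\ka2|w|^2$ for all $w\in\Ga$.
\item[(iii)] Conjugation by $H_+^{\pm1}$, or by any $\Phi_\pi^{\pm1}$, commutes
with the bar map and preserves the set of series pointed at $a$ with
coefficients in $\bq[q,q^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak k$ be the space of series $Y$ over $\bq(q)$, supported on
$\Ga\setminus\{0\}$, such that $\overline Y=-Y$ and $[Y,z^a]$ has coefficients
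in $\bq[q,q^{-1}]$ for all $a\in\bz^r$. It is a pronilpotent Lie algebra, and it
contains each $\log\Phi_\pi$ by \eqref{pairing}. Hence $H\in\exp\mathfrak k$.
Conjugation by any element of $\exp\mathfrak k$ has the properties in (iii). The
conditions defining $\mathfrak k$ hold term by term, so $\mathfrak k$ is the
direct sum of its subalgebras $\mathfrak k_\epsilon$ of series supported on
$\Ga_\epsilon$. Correcting the three factors successively in the degrees
$|w|=1,2,\dots$, we obtain a factorization with
$H_\epsilon\in\exp\mathfrak k_\epsilon$.

In any factorization, $H_-^{-1}H=H_0H_+$ has no terms in $\Ga_-$. So
$H_-^{-1}-1$ is the part of $-H_-^{-1}(H-1)$ supported on $\Ga_-$, and iteration
gives (i) for $H_-$. For $H_+$ use $HH_+^{-1}=H_-H_0$. Uniqueness follows.
Finally, by Lemma~\ref{form}, the series satisfying the bound in (ii) are closed
under sums and products. They include the $\Phi_\pi$, hence $H$, and hence
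$H_\pm^{-1}$ by (i).
\end{proof}

\section{Piecewise formulae}

In this section we state and prove the formulae. Fix $v\in\Ga$. We say that
$\boc,\boc'\in\bn^r$ lie in the same \emph{$v$--facet} if they have the same
position relative to each of the hyperplanes
\[ \la(\,\cdot\,,u)=m,\qquad 0\ne u\preceq v,\quad m\in\bz,\quad
|m|\le\ka|u||v|. \]
This means that they divide $\{u:u\preceq v\}$ into the same three parts, and
that $\la(\boc,u)=\la(\boc',u)$ for every critical $u$. There are finitely many
$v$--facets.

\begin{thm}\label{one}
\begin{enumerate}
\item[(i)] We have $\zeta(\bod,\boc)=0$ unless $\bod-\boc\in\Ga$.
\item[(ii)] For every $v\in\Ga$ and every $v$--facet $F$ there is a Laurent
polynomial $P_F$ in $r$ variables over $\bq(q)$ such that
\[ \zeta(\boc+v,\boc)=P_F(q^{c_1},\dots,q^{c_r})\qquad
\text{for all $\boc\in F$}. \]
\item[(iii)] For $\boc\in F$ we have
\[ b^*_\boc\equiv_vH_+^{-1}\Big(z^\boc+\sum_{u\text{ critical}}
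K_uz^{\boc+u}\Big)H_+, \]
where the $K_u\in\bq[q+q^{-1}]$, and $H_+$ up to $\equiv_v$, depend only on $F$.
\end{enumerate}
\end{thm}

Part (i) is known [Q]; it shows that (ii) accounts for every coefficient. To
make $P_F$ and $K_u$ explicit, write
\[ \log H_0=\sum_w\ell_wz^w . \]
By Lemma~\ref{factor}(i), each $\ell_w$ is a finite sum of products of the
coefficients $h_u$ of $H$, with powers of $q$ and rational numbers as factors.

\begin{defn}
We call $(\boc,v)$ \emph{abelian} if $\la(w,w')=0$ whenever $w,w'\preceq v$ and
$\ell_w\ell_{w'}\ne0$.
\end{defn}

This condition depends only on the $v$--facet of $\boc$, and it holds if the
critical vectors are all proportional. Let $t^w$, $w\in\Ga$, be commuting symbols
with $t^wt^{w'}=t^{w+w'}$. For a power series $R=\sum\co R_wt^w$ and $a\in\bz^r$
put $z^a\star R=\sum\co R_wz^{a+w}$, and define
\[ S_a=\exp\sum_{0\ne w\preceq v}\sym\big(q^{\la(a,w)}\ell_w\big)t^w,\qquad
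N_a=\exp\sum_{0\ne w\preceq v}\ngt\big(q^{\la(a,w)}\ell_w\big)t^w . \]

\begin{thm}\label{two}
Let $(\boc,v)$ be abelian.
\begin{enumerate}
\item[(i)] We have
\[ \zeta(\boc+v,\boc)=\sum_{u\preceq v}
\co{H_+L_\boc H_-}_{\boc+u}\,\co{N_{\boc+u}}_{v-u}. \]
\item[(ii)] We have $b^*_\boc\equiv_vH_+^{-1}(z^\boc\star S_\boc)H_+$.
\item[(iii)] Suppose that $\boc'\in\bn^r$ divides $\{u:u\preceq v\}$ into the
same three parts as $\boc$, and put $n_w=\la(\boc,w)$, $n'_w=\la(\boc',w)$. For
$u\preceq v$, the coefficient of $b^*_{\boc+\boc'+u}$ in
$q^{-\la(\boc,\boc')}b^*_\boc b^*_{\boc'}$ is the coefficient of $t^u$ in
\[ \exp\sum_{0\ne w\preceq v}\Big(q^{-n'_w}\sym(q^{n_w}\ell_w)
+q^{n_w}\sym(q^{n'_w}\ell_w)-\sym(q^{n_w+n'_w}\ell_w)\Big)t^w . \]
\end{enumerate}
\end{thm}

Before proving the theorems we note some consequences.

\begin{cor}
\begin{enumerate}
\item[(i)] On each $v$--facet, the value of $\zeta(\boc+v,\boc)$ at $q=1$ is a
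polynomial function of $\boc$.
\item[(ii)] Let $d,n\ge1$. For all but a fraction at most
$(d+1)^{2r}(2\ka d^2+1)^2n^{-2}$ of the $\boc\in\{0,\dots,n-1\}^r$,
Theorem~\ref{two} applies to every $v$ with $|v|\le d$.
\item[(iii)] If $\boc$ and $\boc'$ lie in a $v$--facet without critical vectors,
then no $b^*_{\boc+\boc'+u}$ with $0\ne u\preceq v$ occurs in
$b^*_\boc b^*_{\boc'}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), put $q=e^x$ in Theorem~\ref{one}(ii) and take the constant term of the
Laurent expansion at $x=0$. For (ii), suppose that $|v|\le d$ and that
$(\boc,v)$ is not abelian. Then there are linearly independent $u,u'\in\Ga$ with
$|u|,|u'|\le d$ such that $\la(\boc,u)$ and $\la(\boc,u')$ are integers of
absolute value at most $\ka d^2$. There are at most $(d+1)^{2r}$ choices of
$u,u'$. By \eqref{pairing} the forms $\la(\,\cdot\,,u)$ and $\la(\,\cdot\,,u')$
are independent, so each choice of their values leaves at most $n^{r-2}$ points
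$\boc$. Part (iii) is the case of Theorem~\ref{two}(iii) in which the sum is
zero.
\end{proof}

Both theorems rest on the next result. Its first part describes the dual
canonical basis in terms of $H$ alone. Its second part reduces the description
to the middle factor $H_0$.

\begin{prop}\label{key}
\begin{enumerate}
\item[(i)] For $\boc\in\bn^r$ we have $E^*_\boc=L_\boc H$ and
$b^*_\boc=B^H_\boc$.
\item[(ii)] Let $H=H_-H_0H_+$ be the factorization attached to $(\boc,v)$.
Suppose that $a\in\bz^r$ satisfies $\pm\la(a,w)>\ka|v||w|$ for all $w\in\Ga_\pm$
with $w\preceq v$. Then, for all $u\preceq v$,
\[ B^H_{a+u}\equiv_{v-u}H_+^{-1}B^{H_0}_{a+u}H_+ . \]
\end{enumerate}
\end{prop}

We assume the proposition for the moment.

\begin{proof}[Proof of Theorem~\ref{one}]
By Proposition~\ref{key}(i), $E^*_\boc$ and $b^*_\boc$ are pointed at $\boc$.
Part (i) follows from \eqref{dual} and ($*$). Now \eqref{dual} reads
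$L_\boc H=\sum_{u\in\Ga}\zeta(\boc+u,\boc)B^H_{\boc+u}$. Conjugating by $H_+$ and
applying Proposition~\ref{key}(ii) with $a=\boc$, we get
\begin{equation}\label{system}
H_+L_\boc H_-H_0\equiv_v\sum_{u\preceq v}\zeta(\boc+u,\boc)\,B^{H_0}_{\boc+u}.
\end{equation}
This is a finite unitriangular linear system for the $\zeta(\boc+u,\boc)$.

Let $\boc$ vary in $F$. By Lemma~\ref{factor}(i), the three factors of $H$ do not
change up to $\equiv_v$. Since $H_0^{-1}$ is supported on $\Ga_0$, the recursion
\eqref{rec} shows that $B^{H_0}_{\boc+u}$ is supported on $\boc+u+\Ga_0$. It also
shows that, for $w\preceq v$, the coefficient
$\co{B^{H_0}_{\boc+u}}_{\boc+u+w}$ involves $\boc$ only through the numbers
$\la(\boc,w')$ with $w'$ critical. These are constant on $F$. Taking $u=0$ gives
(iii). We also see that the matrix of the system \eqref{system} is constant on
$F$. By \eqref{L} and \eqref{pairing}, each coefficient on the left of
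\eqref{system} is a fixed Laurent polynomial in $q^{c_1},\dots,q^{c_r}$.
Inverting the matrix gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\Ga'$ be the monoid generated by the $w\preceq v$ with $\ell_w\ne0$, and put
$G=\exp\sum_{0\ne w\preceq v}\ell_wz^w$. Then $G\equiv_vH_0$, so
$B^G_a\equiv_vB^{H_0}_a$ for all $a$. By hypothesis $\la$ vanishes on
$\Ga'\times\Ga'$. Hence, if $R$ is supported on $\Ga'$ and $w\in\Ga'$,
\[ (z^a\star R)\,z^w=z^a\star\big(q^{\la(a,w)}t^wR\big). \]
It follows that
\begin{equation}\label{mult}
(z^a\star R)\,G^{\pm1}=z^a\star\big(R\,(S_aN_a)^{\pm1}\big).
\end{equation}
In particular $(z^a\star S_a)G^{-1}=z^a\star N_a^{-1}$. The coefficients of $S_a$
lie in $\bq[q+q^{-1}]$, and the non--constant coefficients of $N_a^{-1}$ have
negative degree. By Definition~\ref{defB},
\[ B^G_a=z^a\star S_a , \]
and (ii) follows from Proposition~\ref{key}. Since $S_{a+w}=S_a$ for $w\in\Ga'$,
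we also have
\begin{equation}\label{expand}
z^a\star(RS_a)=\sum_w\co R_w\,B^G_{a+w}.
\end{equation}

By \eqref{mult} and \eqref{expand}, $z^aG=\sum_w\co{N_a}_wB^G_{a+w}$. Apply this
to each term of $H_+L_\boc H_-$. We obtain a solution of the system
\eqref{system}, and its uniqueness gives (i).

For (iii), let $R$ be the exponential in the statement. For $w,w'\in\Ga'$ we have
\[ z^{\boc+w}z^{\boc'+w'}
=q^{\la(\boc,\boc')+n_{w'}-n'_w}z^{\boc+\boc'+w+w'}. \]
Therefore
\[ q^{-\la(\boc,\boc')}B^G_\boc B^G_{\boc'}
=z^{\boc+\boc'}\star(RS_{\boc+\boc'})=\sum_u\co R_u\,B^G_{\boc+\boc'+u}. \]
Proposition~\ref{key}(ii) applies to each of $a=\boc$, $\boc'$, $\boc+\boc'$.
Conjugating by $H_+^{-1}$ we find
$q^{-\la(\boc,\boc')}b^*_\boc b^*_{\boc'}\equiv_v
\sum_u\co R_uB^H_{\boc+\boc'+u}$.
By ($*$), only indices in $\boc+\boc'+\Ga$ occur in the expansion of the product
in the dual canonical basis. Comparing coefficients gives (iii).
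\end{proof}

It remains to establish Proposition~\ref{key}. Let $H_{(k)}$ be the product of
those factors $\Phi_{j'k'}$ of $H$ for which $k'\le k$. Thus $H_{(0)}=1$,
$H_{(r)}=H$ and $H_{(k)}=\Psi_kH_{(k-1)}$, where $\Psi_k$ is the product of the
$\Phi_{jk}$ with $j$ decreasing from left to right.

\begin{lem}\label{minors}
If $e=e_i[j,k]$, then $M(e)=H_{(k)}^{-1}z^eH_{(k)}$. In particular
$x_k=H_{(k)}^{-1}z^{e_k}H_{(k)}$.
\end{lem}

\begin{proof}
The case $e=0$ is trivial. We use induction on $k$. If $i\ne i_k$, then
$e=e_i[j,k-1]$ and $z^e$ commutes with $\Psi_k$ by \eqref{conj}. So let $i=i_k$,
and use induction on $j$. For $j=1$ we have $M(e)=z^e$, which commutes with every
factor of $H_{(k)}$.

In passing from $j$ to $j+1$ we may suppose that $(j,k)$ is a pair, since
otherwise the vector is unchanged or becomes zero. Write $H_{(k)}=G'\Phi_{jk}G$,
where $G'$ is the product of the $\Phi_{j'k}$ with $j'>j$. We claim that
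$M(e')=G^{-1}z^{e'}G$ when $e'$ is one of
\[ e_i[j,k-1],\qquad e_i[j+1,k-1],\qquad e_h[j,k]\ \ (h\ne i),\qquad e_i[j,k]. \]
In the first three cases $M(e')=H_{(k-1)}^{-1}z^{e'}H_{(k-1)}$, and $z^{e'}$
commutes with $\Phi_{j'k}$ for $j'<j$. In the last case
$M(e')=H_{(k)}^{-1}z^{e'}H_{(k)}$, and $z^{e'}$ commutes with $\Phi_{j'k}$ for
$j'\ge j$. This proves the claim.

Put $e=e_i[j+1,k]$ and observe that
\begin{align*}
e_i[j,k-1]+e&=e_i[j,k]+e_i[j+1,k-1],\\
e_i[j,k-1]+e+\eta_{jk}&=-\sum_{h\ne i}a_{hi}\,e_h[j,k].
\end{align*}
By the claim and Proposition~\ref{known}(v),
\[ GM(e)G^{-1}=q^mz^e+q^{m'}z^{e+\eta_{jk}} \]
for some $m,m'\in\frac12\bz$. The left side is bar--invariant by
Lemma~\ref{factor}(iii), so $m=m'=0$. By \eqref{conj} the right side is then
$\Phi_{jk}^{-1}z^e\Phi_{jk}$. As $z^e$ commutes with $G'$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
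(i) By Lemma~\ref{minors} and Proposition~\ref{known}(ii),
\[ E^*_\boc=q^{-\nu(\boc)}\,\Psi_1^{-1}z^{c_1e_1}\,\Psi_2^{-1}z^{c_2e_2}\cdots
\Psi_r^{-1}z^{c_re_r}\,H . \]
Expand each $\Phi_\pi^{-1}$. A factor $z^{\eta_{jk}}$ stands to the right of
$z^{c_je_j}$ and to the left of $z^{c_ke_k}$. By \eqref{pairing}, its interaction
with the $z^{c_le_l}$ contributes $q_\pi^{-c_j-c_k}$. Comparison with \eqref{L}
gives $E^*_\boc=L_\boc H$. So $E^*_\boc$ is pointed at $\boc$. Its coefficients
lie in $\bq[q,q^{-1}]$, because those of each $x_k$ do by
Lemma~\ref{factor}(iii).

Inverting \eqref{dual}, write $b^*_\boc=\sum_\bod\xi_\bod E^*_\bod$ with
$\xi_\boc=1$ and $\xi_\bod\in q^{-1}\bz[q^{-1}]$ for $\bod\ne\boc$. The
coefficients of $b^*_\boc$ are bar--invariant, so ($*$) shows that $\xi_\bod=0$
unless $\bod\in\boc+\Ga$. Thus $b^*_\boc$ is pointed at $\boc$, with coefficients
in $\bq[q+q^{-1}]$. We must show that, for $0\ne v\in\Ga$, the coefficient
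\begin{equation}\label{target}
\co{b^*_\boc H^{-1}}_{\boc+v}
=\sum_{u\preceq v}\xi_{\boc+u}\co{L_{\boc+u}}_{\boc+v}
\end{equation}
has negative degree.

By Proposition~\ref{known}(iii) and (iv),
$b^*_{\boc+\one}=q^{-\la(\one,\boc)}z^\one b^*_\boc$. Since $\la(\one,u)=0$ for
$u\in\Ga$, the left side of \eqref{target} does not change when $\boc$ is
replaced by $\boc+\one$. We may therefore take all entries of $\boc$ as large as
we please. Then \eqref{L} shows that $\co{L_{\boc+u}}_{\boc+v}$ has negative
degree for each $u\ne v$ in the sum. The remaining term is $\xi_{\boc+v}$, which
also has negative degree. Hence $b^*_\boc=B^H_\boc$.

(ii) Put $B=H_+^{-1}B^{H_0}_{a+u}H_+$. By Lemma~\ref{factor}(iii), $B$ is pointed
at $a+u$ with coefficients in $\bq[q+q^{-1}]$. It suffices to show that
$\co{BH^{-1}}_{a+u+w}$ has negative degree for $0\ne w\preceq v-u$. We have
\[ BH^{-1}=H_+^{-1}\,\big(B^{H_0}_{a+u}H_0^{-1}\big)\,H_-^{-1}. \]
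So this coefficient is the sum, over $w=w_++w'+w_-$ with
$w_\pm\in\Ga_\pm\cup\{0\}$ and $w'\in\Ga$, of the terms
\[ q^m\,\co{H_+^{-1}}_{w_+}\,\co{B^{H_0}_{a+u}H_0^{-1}}_{a+u+w'}\,
\co{H_-^{-1}}_{w_-}, \]
where
\[ m=-\la(a,w_+)+\la(a,w_-)+\la(w_+,u+w')+\la(u+w',w_-)+\la(w_+,w_-). \]
Put $s=|w_+|+|w_-|$. If $s=0$, then $w'\ne0$ and the term has negative degree by
Definition~\ref{defB}. Suppose $s>0$. The middle coefficient has degree at most
zero. By Lemmas~\ref{form} and \ref{factor}(ii), the degree of the term is at
most
\[ -\la(a,w_+)+\la(a,w_-)+\tfrac\ka2s^2+\ka s|u+w'|. \]
The first two summands add up to less than $-\ka s|v|$ by the hypothesis on $a$.
The last two add up to at most $\ka s|v|$, since $s+|u+w'|\le|v|$. So the degree
is negative.
\end{proof}

We illustrate Theorem~\ref{two} in types $A_2$ and $G_2$.

In type $A_2$ there is one pair, with $\eta=(-1,1,-1)$, so every $(\boc,v)$ is
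abelian. Put $m=\min(c_1,c_3)$, $m'=\max(c_1,c_3)$ and $t=t^\eta$. In each of the
three cases $\eta\in\Ga_+$, $\Ga_0$, $\Ga_-$, Theorem~\ref{two}(i) says that
$\zeta(\boc+s\eta,\boc)$ is the coefficient of $t^s$ in
\[ \prod_{n\ge0}\frac{1+q^{m-m'-2n-1}t}{1+q^{-m-m'-2n-1}t}
=\sum_sq^{-sm'}\begin{bmatrix}m\\ s\end{bmatrix}t^s . \]
This is the formula of [L1].

In type $G_2$ let $\alpha_1$ be short and take $w_0=s_1s_2s_1s_2s_1s_2$. Put
$u_1=\eta_{13}$, $u_2=\eta_{24}$, $u_3=\eta_{35}$ and
\[ v=u_1+u_2+u_3=(-1,0,1,0,-1,0). \]
Then $\la(u_1,u_2)=\la(u_2,u_3)=-3$ and $\la(u_1,u_3)=1$. Suppose that
\begin{equation}\label{G2}
c_1+3c_2=3c_4+c_5,\qquad c_4-c_2>6,\qquad c_5-c_3>18 .
\end{equation}
Then $\la(\boc,v)=0$, and $v$ is the only critical vector. The vectors
$u\preceq v$ in $\Ga_-$ are $u_1$, $u_1+u_2$ and $u_1+u_3$. Put
$x=(q-q^{-1})^{-1}$ and $y=(q^3-q^{-3})^{-1}$. From
$H\equiv_v\Phi_{35}\Phi_{15}\Phi_{24}\Phi_{13}$ we read off
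\begin{gather*}
h_{u_1}=h_{u_3}=x,\qquad h_{u_2}=y,\qquad h_{u_1+u_2}=h_{u_2+u_3}=q^3xy,\\
h_{u_1+u_3}=qx^2,\qquad h_v=(q^5+q-q^{-1})x^2y .
\end{gather*}
Now $\ell_v=\co{H_-^{-1}H}_v$, and Lemma~\ref{factor}(i) gives
\[ \ell_v=\big((q^5+q-q^{-1})-3q+(q^{-5}+q)\big)x^2y=\frac{q+q^{-1}}{q-q^{-1}}. \]
Hence $\sym(\ell_v)=1$. By Theorem~\ref{two}(iii), $b^*_{2\boc+v}$ occurs in
$(b^*_\boc)^2$ with coefficient $1$. Thus $b^*_\boc$ is imaginary for every
$\boc$ satisfying \eqref{G2}, and the extra term has the same form as the one
found in [Le] for $\boc=(1,0,0,0,1,0)$.

\begin{rem}
Proposition~\ref{known} is known for the subalgebra attached to any reduced
expression in the Weyl group of a symmetrizable Kac--Moody algebra. Both theorems
hold there with the same proofs, if $\zeta$ is defined by \eqref{dual} and $\ka$
is the largest of the numbers $d_i$ and $-d_ia_{ij}$.
\end{rem}

We leave open the problem of solving \eqref{rec} in closed form on the facets
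which are not abelian.

\begin{thebibliography}{GHKK}

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, String bases for quantum groups
of type $A_r$, Adv. Soviet Math. 16, Part 1 (1993).

\bibitem[CM]{CM} R. Carter and B. Marsh, Regions of linearity, Lusztig cones and
canonical basis elements for the quantized enveloping algebra of type $A_4$,
J. Algebra 234 (2000).

\bibitem[CX]{CX} V. Chari and N. Xi, Monomial bases of quantized enveloping
algebras, Contemp. Math. 248 (1999).

\bibitem[DM]{DM} B. Davison and T. Mandel, Strong positivity for quantum theta
bases of quantum cluster algebras, Invent. Math. 226 (2021).

\bibitem[FG]{FG} V. Fock and A. Goncharov, Cluster ensembles, quantization and
the dilogarithm, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Cluster structures on
quantum coordinate rings, Selecta Math. 19 (2013).

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, Canonical
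bases for cluster algebras, J. Amer. Math. Soc. 31 (2018).

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, Monoidal
categorification of cluster algebras, J. Amer. Math. Soc. 31 (2018).

\bibitem[K]{K} M. Kashiwara, On crystal bases of the $q$--analogue of universal
enveloping algebras, Duke Math. J. 63 (1991).

\bibitem[Ke]{Ke} B. Keller, On cluster theory and quantum dilogarithm identities,
in Representations of Algebras and Related Topics, EMS, 2011.

\bibitem[Ki]{Ki} Y. Kimura, Quantum unipotent subgroup and dual canonical basis,
Kyoto J. Math. 52 (2012).

\bibitem[KO]{KO} Y. Kimura and H. Oya, Quantum twist maps and dual canonical
bases, Algebr. Represent. Theory 21 (2018).

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, Stability structures, motivic
Donaldson--Thomas invariants and cluster transformations, arXiv:0811.2435.

\bibitem[Le]{Le} B. Leclerc, Imaginary vectors in the dual canonical basis of
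$U_q(\mathfrak n)$, Transform. Groups 8 (2003).

\bibitem[L1]{L1} G. Lusztig, Canonical bases arising from quantized enveloping
algebras, J. Amer. Math. Soc. 3 (1990).

\bibitem[L2]{L2} G. Lusztig, Tight monomials in quantized enveloping algebras,
Israel Math. Conf. Proc. 7 (1993).

\bibitem[L3]{L3} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.

\bibitem[Q]{Q} F. Qin, Dual canonical bases and quantum cluster algebras,
arXiv:2003.13674.

\bibitem[R]{R} M. Reineke, The Harder--Narasimhan system in quantum groups and
cohomology of quiver moduli, Invent. Math. 152 (2003).

\bibitem[S]{S} F. Spitzer, A combinatorial lemma and its application to
probability theory, Trans. Amer. Math. Soc. 82 (1956).

\bibitem[X1]{X1} N. Xi, Canonical basis for type $A_3$, Comm. Algebra 27 (1999).

\bibitem[X2]{X2} N. Xi, Canonical basis for type $B_2$, J. Algebra 214 (1999).

\end{thebibliography}

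\end{document}
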